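# One contour for a diffusion in a two-layered plane: a short proof of the Green function asymptotics and the Martin boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschi, Kourkova and Petit determined the asymptotics of the Green function, the Martin boundary and the minimal Martin boundary of a planar diffusion in a two-layered medium. We give a short proof of these results. A piecewise linear change of coordinates reduces the Green function to an ordinary differential equation. A single contour then gives an exact formula valid in every direction, and all asymptotic regimes follow from it by dominated convergence. The Martin boundary is the boundary of an explicit planar convex body, and the minimal boundary is its set of extreme points.

## 1. Introduction

Let $\Sigma^\pm$ be positive definite $2\times2$ matrices, and let $\mu^\pm\in\mathbb R^2$ satisfy $\mu_2^-<0<\mu_2^+$. A coefficient written without a sign takes its $+$ value at points $v=(a,b)$ with $b\ge0$, and its $-$ value when $b<0$. We study the solution $V=(A,B)$ of

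$$
\mathrm dV_t=\Sigma^{1/2}\,\mathrm dW_t+\mu\,\mathrm dt+q\,\mathrm dL_t,\qquad
q=\frac{(\Sigma^+_{12}-\Sigma^-_{12},\ \Sigma^+_{22}-\Sigma^-_{22})}{S},\qquad S=\Sigma_{22}^++\Sigma_{22}^-,
$$

where $L$ is the symmetric local time of $B$ at $0$. The equation for $B$ has a unique strong solution [LG], and $A$ is then given by integrals. This is the diffusion generated by $\frac12\nabla\cdot\Sigma\nabla+\mu\cdot\nabla$. Its Green function $g(v_0,v)$ is the density of the expected occupation measure of $V$ started at $v_0$.

**Known results.** Franceschi, Kourkova and Petit [FKP] found the asymptotics of $g(v_0,v)$ as $v\to\infty$ in five regimes (their Theorems 2–6). They deduced that the Martin boundary is a circle, that its minimal part consists of two disjoint arcs, and that these arcs represent all positive harmonic functions (their Theorem 7).

Theirs is the only proof I know. It derives a three-variable kernel equation by mollification and Aronson estimates, and inverts a double Laplace transform. It then uses a Tauberian theorem, a Morse lemma with parameters, and three families of contours with their tail estimates. Harmonicity and minimality require further estimates.

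**What is new.** We prove Theorems 2–7 of [FKP] without these tools and without using any result of that paper. One uniform formula (Theorem A) replaces the five asymptotic theorems, and one convex body (Theorem B) replaces the four configurations of the boundary. The proof also covers coinciding branch points, which those four configurations exclude. Section 7 recovers the statements of [FKP] with their constants and corrects one closed-form constant.

**Credit.** Removing a local time by a piecewise linear map goes back to [HS, LG]. The cosine substitution, and the splitting of a Fourier integral into a saddle term and a "lateral wave", are classical for waves in layered media [Br]. See [LYZZ] for uniform estimates for the Helmholtz equation, where the lateral wave is part of the remainder. Here it can dominate. Describing Martin boundaries by convex sets is familiar for random walks [NS, IR].

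**Standard facts used.** We use the Itô–Tanaka formula, Fourier inversion and Cauchy's theorem. We also use, as [FKP] does, the general potential theory of transient, uniformly elliptic diffusions in divergence form with bounded measurable coefficients; see [KW], [Mu, Theorem 1.10] and [Pi, §2].

A function $h\ge0$ is *harmonic* if $h(v)=\mathbb E_vh(V_\tau)$ for the exit time $\tau$ of every bounded open set. It is *minimal* if every harmonic function between $0$ and $h$ is a multiple of $h$. The facts we need are these.

* The Green function is positive and continuous off the diagonal.
* The Martin compactification $\mathbb R^2\cup\Gamma$ is compact and metrizable. Here $\Gamma$ is the set of locally uniform limits of $g(\cdot,v_n)/g(0,v_n)$ with $v_n\to\infty$, with the topology of locally uniform convergence.
* Every harmonic function $h\ge 0$ equals $\int k\,\nu(\mathrm dk)$ for a unique finite measure $\nu$ on the set $\Gamma_{\min}$ of minimal harmonic functions in $\Gamma$.

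## 2. Statements

Use the coordinates

$$
u=a-\frac{\Sigma_{12}}{\Sigma_{22}}\,b,\qquad y=\frac b{\Sigma_{22}} .
$$

For each of the two media put

$$
d=\sqrt{\det\Sigma},\quad m=\mu_2,\quad c=\frac{\mu_2\Sigma_{12}-\mu_1\Sigma_{22}}{d^2},\quad R=\sqrt{c^2+\frac{m^2}{d^2}},\quad w(x)=d\sqrt{R^2-(x-c)^2}.
$$

The zeros of $w_\pm$ are $x^\pm_{\min}=c_\pm-R_\pm<0$ and $x^\pm_{\max}=c_\pm+R_\pm>0$. Let

$$
I=[\tilde x_b,x_b]=[x^+_{\min},x^+_{\max}]\cap[x^-_{\min},x^-_{\max}],
$$

$$
p_+(x)=w_-(x)-m_-,\qquad p_-(x)=-w_+(x)-m_+,\qquad D=p_+-p_- .
$$

On $I$, the function $p_+$ is positive and strictly concave, and $p_-$ is negative and strictly convex. Hence

$$
\mathcal C=\{(x,p):x\in I,\ p_-(x)\le p\le p_+(x)\}
$$

is a convex body. Its boundary consists of two disjoint elliptic arcs and two vertical segments. Its extreme points are the two closed arcs.

Define

$$
k_{x,p}(v)=e^{xu}f_{x,p}(y),\qquad f_{x,p}(y)=e^{-my}\Big(\cosh(wy)+(p+m)\frac{\sinh(wy)}{w}\Big),\qquad w=w(x).
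$$

These functions are entire in $x$ and affine in $p$, and $k_{x,p}(0)=1$. Write $f^\pm_x$ and $k_x^\pm$ when $p=p_\pm(x)$. Then

$$
f_x^+(y)=e^{p_+y}\quad(y\le0),\qquad f_x^-(y)=e^{p_-y}\quad(y\ge0).\tag{1}
$$

For $(x,p)\in\mathcal C$ we have $f_{x,p}\ge f_x^-$ on $y\ge0$ and $f_{x,p}\ge f_x^+$ on $y\le0$. So $k_{x,p}>0$.

The reflections $a\mapsto-a$ and $b\mapsto-b$ preserve the class of models; they change the sign of $x$ and of $p$, respectively. It is therefore enough to give asymptotics in the sector

$$
\mathcal S=\{v=r(\cos\alpha,\sin\alpha):0\le\alpha\le\arg\mu^+\}.
$$

Put $z=u+i\,d\,y$. For $b\ge0$ define $\rho$ and $\beta\in[0,\pi]$, and then $x_\theta$ and $E_x$, by

$$
\rho e^{i\beta}=R_+z,\qquad x_\theta=c_++R_+\cos\theta,\qquad E_x=e^{-xu-(w_+(x)-m_+)y}.
$$

Then $\rho\asymp r$. Also $x_\beta=0$ when $v=\mu^+$, so $\mathcal S$ is the set where $x_\beta\ge0$.

Define $\beta_b\in[0,\pi)$ by $x_{\beta_b}=x_b$, and let $\alpha_b$ be the corresponding value of $\alpha$. Thus $\beta_b=0$ exactly when $x_b=x^+_{\max}$. Finally, put

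$$
h_x=\frac{2w_+(x)}{D(x)}\,k_x^+,\qquad
F=\frac{\omega_+k^+_{x_b}+\omega_-k^-_{x_b}}{\sqrt\pi\,D(x_b)^2},\qquad
\omega_\pm=d_\pm\sqrt{2R_\pm}\;\mathbf 1_{\{x_b=x^\pm_{\max}\}} .
$$

**Theorem A.** *As $v\to\infty$ in $\mathcal S$, uniformly in the direction and locally uniformly in $v_0$,*

$$
g(v_0,v)\sim N\,h_{\min(x_\beta,x_b)}(v_0)+\Lambda\,F(v_0),\qquad N=\frac{E_{x_\beta}}{d_+\sqrt{2\pi\rho}},
$$

*where*

$$
\Lambda=\begin{cases}r^{-3/2}E_{x_\beta}&\text{if }\beta_b=0,\\[2pt]
\ell^{-3/2}E_{x_b}\,\mathbf 1_{\{\ell\ge\sqrt r\}},\quad \ell=a-b\cot\alpha_b,&\text{if }\beta_b>0.\end{cases}
$$

**Theorem B.** *The map $(x,p)\mapsto k_{x,p}$ is a homeomorphism from $\partial\mathcal C$ onto the Martin boundary $\Gamma$. It sends the extreme points of $\mathcal C$ onto $\Gamma_{\min}$. Every positive harmonic function is*

$$
\int_I k_x^+\,\nu_+(\mathrm dx)+\int_I k_x^-\,\nu_-(\mathrm dx)
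$$

*for a unique pair of finite measures $\nu_\pm$ on $I$.*

## 3. Reduction to an ordinary differential equation

Let $B^\pm=\max(\pm B,0)$. By Tanaka's formula, the local time term of $\mathrm dB^\pm$ is

$$
\tfrac12(1\pm q_2)\,\mathrm dL=\frac{\Sigma_{22}^\pm}{S}\,\mathrm dL .\tag{2}
$$

So the local time cancels in both $u_t=u(V_t)$ and $y_t=y(V_t)$. Reading off drifts and brackets, $(u_t,y_t)$ is an Itô diffusion with generator

$$
\frac1{\Sigma_{22}}\Big(\frac{d^2}2\,\partial_u^2-d^2c\,\partial_u+\frac12\,\partial_y^2+m\,\partial_y\Big).
$$

The operator in parentheses is also in divergence form, since $d$ does not depend on $u$. The generator sends $e^{xu}f(y)$ to

$$
\frac{e^{xu}}{2\Sigma_{22}}\,\mathcal A_xf,\qquad \mathcal A_xf=f''+2mf'+(m^2-w(x)^2)f .
$$

Itô's formula applies whenever $f$ is $C^1$ and piecewise $C^2$. Now $f_{x,p}$ is the $C^1$ solution of $\mathcal A_xf=0$ with $f(0)=1$ and $f'(0)=p$. Hence **$k_{x,p}$ is harmonic for every $(x,p)\in\mathcal C$.**

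For nonreal $x$, define $w_\pm(x)$ by the principal square root. On the real axis take limits from above. Then $\operatorname{Re}w_\pm\ge0$, so

$$
\operatorname{Re}p_-<0<\operatorname{Re}p_+,\qquad \operatorname{Re}D\ge m_+-m_->0.
$$

By (1), $f^+_x$ vanishes at $-\infty$ and $f_x^-$ vanishes at $+\infty$. Their Wronskian is $(f_x^+)'f_x^--f_x^+(f_x^-)'=De^{-2my}$. Put

$$
G_x(y_0,y)=\frac{2e^{2my}}{D(x)}\,f^+_x(\min(y_0,y))\,f^-_x(\max(y_0,y)),
$$

with $m$ evaluated at $y$.

**Lemma 1.** *The process is transient, and for almost every $y$ and all $x\in i\mathbb R$,*

$$
\int_{\mathbb R}e^{xu}g(v_0,v)\,\mathrm du=e^{xu_0}G_x(y_0,y).
$$

*Proof.* Let $\chi\in C_c(\mathbb R)$ and $J=\int G_x(\cdot,y)\chi(y)\,\mathrm dy$. By variation of constants, $J$ is $C^1$, solves $\mathcal A_xJ=-2\chi$, and vanishes at $\pm\infty$. Thus

$$
e^{xu_t}J(y_t)+\int_0^te^{xu_s}\chi(y_s)\,\frac{\mathrm ds}{\Sigma_{22}}
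$$

is a local martingale. It is bounded on finite time intervals, so it is a martingale.

Taking $x=0$ and $\chi\ge0$ shows that the expected time spent in any horizontal strip is finite. We may therefore stop at $\tau_n=\inf\{t:|y_t|\ge n\}$ and let $n\to\infty$. Since $\mathrm da\,\mathrm db=\Sigma_{22}\,\mathrm du\,\mathrm dy$, this gives

$$
e^{xu_0}J(y_0)=\iint e^{xu}\chi(y)\,g(v_0,v)\,\mathrm du\,\mathrm dy .
$$

As $\chi$ is arbitrary, the identity follows for each $x$ and almost every $y$. By continuity in $x$, one null set serves for all $x$. ∎

## 4. One contour

Let $\mathbb H=\{\operatorname{Im}x\ge0\}$ and $\Psi_x=k_x^+(v_0)/D(x)$. Both $G_x$ and $\Psi_x$ are continuous on $\mathbb H$, holomorphic in its interior, and real on $I$.

If $0\le\operatorname{Re}\theta\le\pi$ and $\operatorname{Im}\theta\le0$, then $x_\theta\in\mathbb H$ and

$$
w_+(x_\theta)=d_+R_+\sin\theta,\qquad E_{x_\theta}=E_{x_\beta}\,e^{\rho(1-\cos(\theta-\beta))}.\tag{3}
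$$

Write $H(\theta)=h_{x_\theta}(v_0)=2d_+R_+\sin\theta\;\Psi_{x_\theta}$.

**Lemma 2.** *If $b\ge0$ and $|z|>|z_0|$, then $g(v_0,v)=g_1+g_2$, where*

$$
g_1=\frac{E_{x_\beta}}{\pi d_+}\int_0^\infty\operatorname{Re}H(\beta-is)\,e^{-\rho(\cosh s-1)}\,\mathrm ds,\qquad
g_2=\frac2\pi\int_0^{x_\beta}\operatorname{Im}\Psi_x\;E_x\,\mathrm dx .
$$

*Proof.* On $\mathbb H$ we have $w_\pm(x)=-id_\pm x+O(1)$. Use (1) on the half-line where it applies, and the definition of $f_{x,p}$ on the other. This gives

$$
|f_x^\pm(y)|\le Ce^{\pm\operatorname{Im}z\,\operatorname{Im}x}\qquad(x\in\mathbb H),\tag{4}
$$

locally uniformly in $y$. So, for $x=|x|e^{i\psi}\in\mathbb H$,

$$
\big|e^{-x(u-u_0)}G_x(y_0,y)\big|\le C\exp\Big(-|x|\big[(u-u_0)\cos\psi+|\operatorname{Im}(z-z_0)|\sin\psi\big]\Big).
$$

Call $\psi\in[0,\pi]$ *admissible* if the bracket is positive. For any $v\ne v_0$ the admissible angles form a nonempty interval. We claim that

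$$
g(v_0,v)=\frac1\pi\operatorname{Im}\int_P e^{-x(u-u_0)}G_x(y_0,y)\,\mathrm dx\tag{5}
$$

for every ray $P$ from $0$ with an admissible direction. By Cauchy's theorem the right side does not depend on the ray. It is continuous in $v\ne v_0$, since one ray serves for all nearby $v$. For $y\neq y_0$ the angle $\pi/2$ is admissible, and (5) is then the Fourier inversion of Lemma 1. So (5) holds almost everywhere, and by continuity for all $v\ne v_0$.

Now let $b\ge0$ and $|z|>|z_0|$. Then

$$
\operatorname{Re}\big((z-z_0)e^{-i\beta}\big)\ge|z|-|z_0|>0,\tag{6}
$$

so $\beta$ is admissible. The curve $s\mapsto x_{\beta-is}$, $s\ge0$, is half a hyperbola, possibly degenerate, with asymptotic direction $\beta$. By Cauchy's theorem again, **we may take $P$ to be the real segment from $0$ to $x_\beta$ followed by this curve.**

If $y\ge y_0$, the integrand in (5) is $2\Psi_xE_x$. If $0\le y<y_0$, it differs from $2\Psi_xE_x$ by

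$$
-2e^{-x(u-u_0)}\,e^{m_+(y-y_0)}\,\frac{\sinh(w_+(y_0-y))}{w_+}.
$$

This function is entire, real on $\mathbb R$, and bounded by $C\exp\big(-|x|\operatorname{Re}((z-z_0)e^{-i\psi})\big)$. By (6), it decays exponentially at all angles between $\beta$ and one of $0,\pi$. Its integral over $P$ therefore equals its integral over a real half-axis. That integral is real and contributes nothing to (5).

In both cases, then, $g=\frac2\pi\operatorname{Im}\int_P\Psi_xE_x\,\mathrm dx$. On the segment $E_x$ is real, and we get $g_2$. On the hyperbola $\mathrm dx=i\,w_+\,\mathrm ds/d_+$, and (3) gives $g_1$. ∎

## 5. Proof of Theorem A

We need two preliminary estimates. Throughout, $F$ stands for $F(v_0)>0$.

*Expansion at $x_b$.* Since $k_{x,p}$ is affine in $p$, the partial derivatives of $k_{x,p_+}/(p_+-p_-)$ in $p_+$ and $p_-$ are $-k_x^-/D^2$ and $k_x^+/D^2$. Also

$$
p_\pm(x)=p_\pm(x_b)\pm\omega_\mp\sqrt{x_b-x}+O(|x-x_b|).
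$$

By Taylor's formula, as $x\to x_b$ in $\mathbb H$,

$$
\Psi_x=\Psi_{x_b}-\sqrt\pi\,F\sqrt{x_b-x}+O(|x-x_b|).\tag{7}
$$

Here $\sqrt{x_b-x}=-i\sqrt{x-x_b}$ for real $x>x_b$.

*The integral $g_1$.* By (4), $|H(\beta-is)|\le Ce^{C\cosh s}$. Substitute $s=t/\sqrt\rho$ in $g_1$. As $\cosh s-1\ge s^2/2$, the integrand is at most $C'e^{-t^2/4}$ for large $\rho$. Dominated convergence and the continuity of $H$ give

$$
g_1=N\big(\operatorname{Re}H(\beta)+o(1)\big),\tag{8}
$$

uniformly in $\beta$.

All these estimates are locally uniform in $v_0$. It suffices to prove the theorem along sequences on which $v_0$ and $\beta$ converge. After passing to a subsequence, one of the following cases occurs. In the first two, $[0,x_\beta]\subset I$, so $g_2=0$.

**Case 1: $\beta\ge\beta_b$ and $\lim\beta>0$.** Here $H(\beta)$ is real with a positive limit, and $\Lambda=o(N)$. So (8) is the claim.

**Case 2: $\beta_b=0$ and $\beta\to0$.** Now $\sqrt{x_b-x_\theta}=\sqrt{2R_+}\sin(\theta/2)$, so (7) gives

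$$
H(\theta)=2d_+R_+\Psi_{x_b}\,\theta-\lambda\theta^2+O(|\theta|^3),\qquad\lambda=\sqrt{2\pi}\,d_+R_+^{3/2}F .
$$

Hence $H(\beta)\asymp\beta$, and for all $s\ge0$,

$$
\operatorname{Re}H(\beta-is)=H(\beta)+\lambda s^2+O\big((\beta^3+s^3)e^{C\cosh s}\big).
$$

The same substitution $s=t/\sqrt\rho$ yields $g_1\sim N\big(H(\beta)+\lambda/\rho\big)$. Since $\rho\sim R_+r$, we have $N\lambda/\rho\sim\Lambda F$, as claimed.

**Case 3: $\delta=\beta_b-\beta>0$.** The integral $g_2$ now runs over $[x_b,x_\beta]$, where (7) gives

$$
\operatorname{Im}\Psi_x=\sqrt\pi\,F\sqrt{x-x_b}+O(x-x_b).\tag{9}
$$

Write $E_x=E_{x_b}e^{-\Phi(x)}$. The function $\Phi$ is concave because $w_+$ is, and $\Phi(x_b)=0$. Moreover

$$
\Phi'(x_b)=u-d_+y\cot\beta_b=\frac{\rho\sin\delta}{R_+\sin\beta_b}.
$$

This is a linear form in $(a,b)$ which equals $a$ on the axis and vanishes in the direction $\alpha_b$. So it is $\ell$, and $\ell\asymp\rho\delta$.

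We also have $x_\beta-x_b\asymp\delta$ and, by (3), $\Phi(x_\beta)=\rho(1-\cos\delta)\asymp\rho\delta^2$. A concave function lies above its chords. Hence, for a fixed $\varepsilon_0>0$,

$$
\Phi(x)\ge\varepsilon_0\,\ell\,(x-x_b)\qquad(x_b\le x\le x_\beta).\tag{10}
$$

*Suppose $\rho\delta^2$ is bounded.* Then $E_{x_b}\asymp E_{x_\beta}$ and $g_2=O(\delta^{3/2}E_{x_b})$. So $g_2$ and $\Lambda$ are both $O(\rho^{-3/4}E_{x_\beta})=o(N)$. Since $\beta\to\beta_b$, (8) is the claim.

*Suppose $\rho\delta^2\to\infty$.* Then $\ell/\sqrt r\to\infty$. Substitute $x=x_b+t/\ell$ in $g_2$. The upper limit $\ell(x_\beta-x_b)$ tends to infinity, and for fixed $t$,

$$
\Phi(x_b+t/\ell)=t+O(\rho/\ell^2)\to t .
$$

By (9), (10) and dominated convergence,

$$
g_2\sim\frac2{\sqrt\pi}\,F\,\ell^{-3/2}E_{x_b}\int_0^\infty\sqrt t\,e^{-t}\,\mathrm dt=\Lambda F .
$$

If $\delta\to0$, then $g_1\sim NH(\beta_b)$ by (8). Otherwise $g_1$ and $NH(\beta_b)$ are both $O(N)$, which is exponentially smaller than $\Lambda$ by (3). Either way $g\sim NH(\beta_b)+\Lambda F$. ∎

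## 6. Proof of Theorem B

The map $(x,p)\mapsto k_{x,p}$ is continuous. It is injective because $(x,p)$ is the gradient of $k_{x,p}$ at the origin in the coordinates $(u,y)$. So it embeds the compact set $\mathcal C$, which we identify with its image.

**The Martin boundary.** Let $v\to\infty$ in $\mathcal S$ with $\beta\to\beta_0$, and apply Theorem A to $g(\cdot,v)/g(0,v)$.

* If $\beta_0>\beta_b$, the limit is $k^+_{x_{\beta_0}}$.
* If $\beta_0\le\beta_b$, every limit point is a convex combination of $k^+_{x_b}$ and $k^-_{x_b}$. Since $k_{x,p}$ is affine in $p$, it lies on the right vertical side of $\mathcal C$.

Let $\mathcal W$ be the closed sector between $\mu^-$ and $\mu^+$ that contains the positive $a$-axis. By the above and its reflection, the limit points of $\mathcal W$ in $\Gamma$ lie in the arc $\partial\mathcal C\cap\{x\ge0\}$. They include its endpoints $k_0^\pm$, which are the limits in the directions $\mu^\pm$.

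This set of limit points is $\bigcap_n\overline{\mathcal W\cap\{|v|\ge n\}}$, with closures in the Martin compactification. A decreasing intersection of compact connected sets is connected, so it is the whole arc. The complementary sector gives $\partial\mathcal C\cap\{x\le0\}$ in the same way. Thus $\Gamma=\partial\mathcal C$.

**Minimality.** An interior point of a vertical side is a sum of two nonproportional positive harmonic functions, so it is not minimal.

Now let $p\in\{p_-(x),p_+(x)\}$ with $x\in I$. Write $k_{x,p}=\int k_{x',p'}\,\mathrm d\nu$ with $\nu$ carried by $\Gamma_{\min}$. On the axis this reads $e^{xu}=\int e^{x'u}\,\mathrm d\nu$. Taking $u=0,1,2$ shows that $\nu$ is a probability measure and that

$$
\int(e^{x'}-e^x)^2\,\mathrm d\nu=0.
$$

So $x'=x$ almost surely. Evaluating at any point off the axis now gives $p=\int p'\,\mathrm d\nu$. Since $p$ is an endpoint of $[p_-(x),p_+(x)]$, the measure $\nu$ is the Dirac mass at $(x,p)$. Hence $k_{x,p}\in\Gamma_{\min}$.

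The integral representation is Martin's theorem with this $\Gamma_{\min}$. ∎

## 7. The statements of [FKP]

This section translates our results into the notation of [FKP]. Assume, as there, that $x^+_{\max}\ne x^-_{\max}$ and $x^+_{\min}\ne x^-_{\min}$.

### Dictionary

The kernels of [FKP] are $\gamma_\pm(\xi)=\frac12\xi\cdot\Sigma^\pm\xi+\mu^\pm\cdot\xi$ and

$$
\gamma(x,\eta,\zeta)=q_1x+\frac{\Sigma^+_{22}\eta-\Sigma^-_{22}\zeta}{S}.
$$

The roots of $\gamma_+(x,\cdot)$ and $\gamma_-(x,\cdot)$ are

$$
Y^\pm=\frac{-\Sigma^+_{12}x-m_+\pm w_+}{\Sigma^+_{22}},\qquad Z^\pm=\frac{-\Sigma^-_{12}x-m_-\pm w_-}{\Sigma^-_{22}} .
$$

Therefore

$$
E_x=e^{-ax-bY^+(x)},\qquad\gamma(x,Y^-,Z^+)=-\frac DS,\qquad\gamma(x,Y^+,Z^+)=\frac{2w_+-D}S .
$$

By (3), their saddle point $x(\alpha)$, which maximizes $ax+bY^+(x)$, is $x_\beta$. Expanding the definition of $h_x$ gives

$$
h_x(v)=\begin{cases}e^{ax+bY^+}-(1-2w_+/D)\,e^{ax+bY^-},&b\ge0,\\ (2w_+/D)\,e^{ax+bZ^+},&b<0.\end{cases}
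$$

So $h_{x(\alpha)}$ is their function $h_\alpha$. When $x_b=x^\pm_{\max}$, their $f_0$ and $C_0$ are

$$
f_0=\frac{\Sigma_{22}^\pm}{D(x_b)}\,k^\pm_{x_b},\qquad C_0=\frac{\omega_\pm}{\sqrt\pi\,\Sigma^\pm_{22}D(x_b)},\qquad\text{so that}\quad C_0f_0=F .
$$

Put $Q(\alpha)=\Sigma^+_{11}\sin^2\alpha-2\Sigma^+_{12}\sin\alpha\cos\alpha+\Sigma^+_{22}\cos^2\alpha$. From $\rho e^{i\beta}=R_+z$ we get

$$
\rho^2=\frac{r^2R_+^2Q}{\Sigma_{22}^+},\qquad\frac{\mathrm d\beta}{\mathrm d\alpha}=\frac{d_+}Q,\qquad\frac{d_+^2\rho}r=\frac{Q\,w_+(x_\beta)}{\sin\alpha}.\tag{11}
$$

Hence $N=C^+(\alpha)\,r^{-1/2}E_{x(\alpha)}$, with their constant $C^+(\alpha)=\sqrt{\sin\alpha/(2\pi Q\,w_+(x(\alpha)))}$.

### The theorems

We state the asymptotics in $\mathcal S$; reflection gives the other sectors.

**Theorem 3.** If $\alpha\to\alpha_0$ with $x(\alpha_0)<x_b$, the first term of Theorem A dominates:

$$
g\sim C^+(\alpha_0)\,h_{\alpha_0}\,r^{-1/2}E_{x(\alpha)}.
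$$

**Theorem 4.** If $x_b=x^+_{\max}$ and $\alpha\downarrow0$, then (11) gives $C^+(\alpha)h_\alpha\sim\kappa\alpha F$. Thus

$$
g\sim C_0f_0\,\Big(\kappa\alpha+\frac1r\Big)\,r^{-1/2}E_{x(\alpha)},\qquad\kappa=\frac{D(x_b)}{\Sigma^+_{22}} .
$$

This $\kappa$ satisfies the relation $\partial_\alpha(C^+h_\alpha)|_{0^+}=\kappa C_0f_0$ stated in that theorem. The closed form printed in [FKP] has denominator $\Sigma_{11}^+(x^+_{\max}-x^+_{\min})$, which should be $\Sigma^+_{22}$.

**Theorem 6.** If $x_b<x^+_{\max}$ and $\alpha\to\alpha_0\in[0,\alpha_b)$, the second term dominates:

$$
g\sim\Big(\frac{\sin\alpha_b}{\sin(\alpha_b-\alpha_0)}\Big)^{3/2}C_0f_0\,r^{-3/2}E_{x_b}.
$$

**Theorem 2.** Setting $\alpha=0$ in the last two formulas gives $g\sim C_0f_0\,r^{-3/2}e^{-x_br}$.

**Theorem 5.** Let $x_b<x^+_{\max}$ and $\varepsilon=\alpha_b-\alpha\to0$. If $\varepsilon\le0$ or $r\varepsilon^2$ is bounded, the first term dominates. These are cases (i) and (ii).

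Suppose now that $\varepsilon>0$ and $r\varepsilon^2\to\infty$. Put

$$
K_+^2=\frac{w_+(x_b)}{2Q(\alpha_b)\sin\alpha_b},\qquad \Xi=\frac{e^{K_+^2r\varepsilon^2}}{r\varepsilon^{3/2}}.
$$

By (11), $\rho(1-\cos\delta)=K_+^2r\varepsilon^2+O(r\varepsilon^3)$. So Theorem A becomes

$$
g\sim\Big(C^+(\alpha_b)\,h_{\alpha_b}+\Xi\,e^{O(r\varepsilon^3)}\,(\sin\alpha_b)^{3/2}\,C_0f_0\Big)\,r^{-1/2}E_{x(\alpha)} .
$$

Along subsequences, either $r\varepsilon^3\to0$, or $r\varepsilon^3$ is bounded below. In the latter case $r\varepsilon^2\ge\mathrm{const}\cdot r^{1/3}$, so both $\Xi$ and $\Xi e^{O(r\varepsilon^3)}$ tend to infinity. These two quantities therefore always have the same limit. A zero, infinite, or finite positive limit gives case (iii), (iv), or (v), respectively.

**Theorem 7.** The set $\mathcal M$ of [FKP] consists of an upper and a lower arc of directions. Each is mapped homeomorphically onto $I$ by $\alpha\mapsto x(\alpha)$. The normalized functions $h_\alpha$, read as $f_0$ and $f_\pi$ in the horizontal directions, are $k^+_{x(\alpha)}$ on the upper arc and $k^-_{x(\alpha)}$ on the lower arc.

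The vertical sides of $\mathcal C$ are their two added segments, which join the functions of the two critical directions to $f_0$ and $f_\pi$. So Theorem B gives their description of $\Gamma\cong\mathbb S^1$, the identification $\Gamma_{\min}\cong\mathcal M$, and their representation formula.

**Remark (Theorem 1).** We did not need the Laplace transforms

$$
\varphi(x)=\mathbb E\int_0^\infty e^{xA_t}\,\mathrm dL_t,\qquad \varphi_\pm(\xi)=\int_{\pm b>0}e^{\xi\cdot v}g(v_0,v)\,\mathrm dv,
$$

but (2) also justifies the formal derivation of them in [FKP]. Let $X=\exp(xA+\eta B^+-\zeta B^-)$. By (2) and Itô's formula,

$$
X_t-\int_0^tX_s\big(\gamma_+(x,\eta)\mathbf 1_{B_s>0}+\gamma_-(x,\zeta)\mathbf 1_{B_s<0}\big)\,\mathrm ds-\gamma(x,\eta,\zeta)\int_0^te^{xA_s}\,\mathrm dL_s
$$

is a local martingale. For $x\in I$ and $(\eta,\zeta)=(Y^-,Z^+)$ it is positive, hence a supermartingale. So $\varphi$ converges for $\operatorname{Re}x\in I$.

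For $x\in i\mathbb R$ and $\operatorname{Re}\eta<0<\operatorname{Re}\zeta$, the transforms $\varphi_\pm$ converge because $G_0(y_0,\cdot)$ is bounded. Stopping at $\tau_n$ as in Lemma 1 gives

$$
\gamma_+\varphi_++\gamma_-\varphi_-+\gamma\varphi=-X_0 .
$$

Substituting $\eta=Y^-$, $\zeta=Z^+$, or both, gives their three formulas. The formula for $\varphi$ continues to the cut plane because $\operatorname{Re}D>0$. It differs from $S\Psi_x$ by an entire function, so (7) and its reflection show that $x_b$ and $\tilde x_b$ are branch points.
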